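# Large time behaviour of Hamilton–Jacobi equations on networks: a short proof and the sharp hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pozza states that flux-limited solutions of convex Hamilton–Jacobi equations on a finite network converge, up to a linear function of time, to an explicit steady state. We give a short direct proof from the Lax–Oleinik formula. The statement needs a correction: it is false under its original hypotheses, which allow pure transport around a cycle. We prove it under a necessary and sufficient condition, which holds in particular for strictly convex Hamiltonians. The finite-time convergence results are proved under the original hypotheses, with times independent of the initial datum.

## 1. Setting and results

### The equation

We use the setting of [P]. The network $\Gamma\subset\mathbb R^N$ is a connected finite union of regular simple $C^1$ arcs $\gamma:[0,1]\to\mathbb R^N$ with $\gamma(0)\ne\gamma(1)$. Arcs with different images meet only at their endpoints, which form the vertex set $V$. The reverse $\tilde\gamma(s)=\gamma(1-s)$ of an arc is also an arc.

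Each arc carries a Hamiltonian $H_\gamma(s,p)$, with $H_{\tilde\gamma}(s,p)=H_\gamma(1-s,-p)$. We assume:

**(H1)–(H4)** $H_\gamma$ is continuous. As a function of $p$ it is superlinear (uniformly in $s$), convex and strictly quasiconvex.

Given the other conditions, strict quasiconvexity says only that $H_\gamma(s,\cdot)$ has a unique minimizer. Put $a_\gamma=\max_s\min_pH_\gamma(s,p)$ and $a_0=\max_\gamma a_\gamma$.

A *subsolution at level $e$* is an $f\in C(\Gamma)$ such that each $f_\gamma=f\circ\gamma$ is Lipschitz and $H_\gamma(s,f_\gamma')\le e$ a.e. For convex coercive Hamiltonians this is the viscosity notion. The *critical value* $c\ge a_0$ is the least level that has a subsolution. The last hypothesis of [P] is:

**(H5)** If $a_\gamma=c$, then $\min_pH_\gamma(s,p)=c$ for all $s$.

Fix a *flux limiter*, that is, numbers $c_x$ ($x\in V$) with $c_x\ge a_\gamma$ whenever $x$ is an endpoint of $\gamma$. Let $L_\gamma(s,\cdot)$ be the Legendre transform of $H_\gamma(s,\cdot)$.

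Curves are absolutely continuous. The *action* $I(\xi)$ of a curve $\xi$ is the time integral of $L_\gamma(\eta,\dot\eta)$ while $\xi=\gamma(\eta)$ is inside an arc, and of $-c_x$ while $\xi$ is at a vertex $x$. Let $h_t(z,x)$ be the infimum of the action over curves from $z$ to $x$ of duration $t$.

We use one external result, the Lax–Oleinik formula [PS, Theorem 6.7], with the sign convention of [P]. It says that the unique viscosity solution of $v_t+H_\gamma(s,v_s)=0$ with flux limiter $(c_x)$ and initial datum $\phi\in C(\Gamma)$ is
$$v(x,t)=\inf_{z\in\Gamma}\,[\phi(z)+h_t(z,x)].\tag{1}$$

### The limit

For $e\ge a_\gamma$, let $\sigma^-_{\gamma,e}(s)\le\sigma^+_{\gamma,e}(s)$ be the roots of $H_\gamma(s,\cdot)=e$. For $e\ge a_0$, the *length* $\ell_e(\xi)$ is the integral of $\max_\pm\sigma^\pm_{\gamma,e}(\eta)\dot\eta$ over the times that $\xi$ spends inside arcs. Thus $\ell_e(\gamma)=\int_0^1\sigma^+_{\gamma,e}$ and $\ell_e(\tilde\gamma)=-\int_0^1\sigma^-_{\gamma,e}$. Set
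$$a=\max\{c,\ \max_{x\in V}c_x\},\qquad S(z,x)=\inf\{\ell_a(\xi):\xi\text{ goes from }z\text{ to }x\}.$$

A *cycle* is a nonempty closed finite concatenation of arcs, with repetitions allowed. It is *null* if its length $\ell_a$ is zero. An oriented arc is *critical* if it occurs in a null cycle.

Let $A$ be the union of the critical arcs and of the vertices with $c_x=a$. Its connected components are called *classes*. For $a=c$ these are the extended Aubry set of [P] and its static classes, and for $a>c$ we have $A=\{x\in V:c_x=a\}$. We check this in Section 2. Define
$$h(z,x)=\min_{y\in A}\,[S(z,y)+S(y,x)],\qquad u(x)=\min_{z\in\Gamma}\,[\phi(z)+h(z,x)].\tag{2}$$

### Previous results

Convergence on compact manifolds goes back to Namah–Roquejoffre [NR] and Fathi [F]. Iturriaga and Sánchez Morgado [IS] proved it on graphs, for Tonelli Lagrangians that agree at the vertices at zero velocity.

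The main result of Pozza [P, Theorems 5.1–5.3] states that, under (H1)–(H5),
$$v(\cdot,t)+at\longrightarrow u\quad\text{uniformly as }t\to\infty,\text{ for every }\phi\in C(\Gamma).\tag{3}$$
In several cases the limit is reached in a finite time depending on $\phi$ [P, Theorems 5.3, 5.4 and Proposition 5.5]. Coscetti and Pozza [CP, §3.3] treat the problem without (H5).

The arguments of [IS] and [P] follow Davini–Siconolfi [DS]. They establish Lipschitz estimates, extract the $\omega$-limit set of the semigroup, and study its elements along static curves.

### A necessary correction

Statement (3) is false under (H1)–(H5) alone. The following counterexample adapts the transport example of Barles and Souganidis [BS].

**Example.** Identify a triangle with $\mathbb R/3\mathbb Z$, with vertices at the integers. On the positively oriented sides take
$$H(p)=\max\{p,\ p^2-2\},$$
and take the minimal flux limiter $c_x=a_0=-1$.

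Constants are subsolutions at level $0$. A subsolution at a negative level would decrease strictly around the triangle, which is impossible. So $a=c=0$, and (H1)–(H5) hold, the last vacuously.

Let $W(x,t)=\frac1{4\pi}\sin 2\pi(x-t)$ and $\phi=W(\cdot,0)$. Since $H(p)=p$ on $[-1,2]$, we have $W_t+H(W_x)=0$. Also $W_t+c_x<0$. Fenchel's inequality gives $v\ge W$; see (6) below. Since $L(1)=0$, moving forward at unit speed gives $v\le W$. Hence $v=W$, which has no limit as $t\to\infty$.

The step of [P] that fails is Lemma 5.15. It asserts that slowing a static curve by a factor $\rho$ costs $o(1-\rho)$, whereas here $L(\rho)=1-\rho$ for $0\le\rho\le1$.

To describe the obstruction exactly, let $\theta_{\gamma,e}(s)$ be the right derivative of $\sigma^+_{\gamma,e}(s)$ with respect to $e$, for $e>a_\gamma$.

**Definition.** A class $K$ is *resonant* if all three of the following hold.

- **(R1)** $c_x<a$ at every vertex of $K$. In particular $a_\gamma<a$ on every arc touching $K$.
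- **(R2)** For some $\varepsilon>0$, the map $e\mapsto\sigma^+_{\gamma,e}(s)$ is affine on $[a-\varepsilon,a+\varepsilon]$ for every critical arc $\gamma$ of $K$ and every $s$.
- **(R3)** For some $d>0$, the *period* $\sum_{\gamma\in C}\int_0^1\theta_{\gamma,a}\,ds$ of every null cycle $C$ in $K$ lies in $d\mathbb Z$. Arcs are counted with multiplicity.

If the Hamiltonians are strictly convex in $p$, then no class is resonant, because (R2) fails on every arc.

**Theorem.** *Assume (H1)–(H5).*

**(a)** *Statement (3) holds if and only if no class is resonant. In that case $h_t+at\to h$ uniformly, so the convergence is also uniform in $\phi$.*

**(b)** *Suppose that $a>a_0$ and that every class contains a vertex with $c_x=a$. This is automatic if $a>c$. Then there is $T$, independent of $\phi$, such that $v(\cdot,t)+at=u$ for $t\ge T$.*

**(c)** *In all cases $\liminf_{t\to\infty}(v(x,t)+at)=u(x)$. There is $T_0$, independent of $\phi$, such that $v(\cdot,t)+at\ge u$ for $t\ge T_0$, with equality if $\phi$ is a subsolution at level $a$.*

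Part (a) proves the main statement of [P] for every network, Hamiltonian and flux limiter for which it is true. Parts (b) and (c) contain Theorems 5.3 and 5.4 and Proposition 5.5 of [P].

### What is new

The criterion in (a) and the independence of $\phi$ are new, and so is the proof. We bound $h_t$ from below with one strict subsolution, and from above with one explicit curve. The proof needs no minimizers, regularity of $h_t$, $\omega$-limit sets, stability of viscosity solutions, or uniqueness theory for the stationary equation. No result of [P] is used.

Several ingredients are borrowed. Averaging to obtain a strict subsolution is standard in weak KAM theory [FS], and the reduction to a weighted graph comes from [SS]. Slightly changing the speed of a critical orbit is an idea of [R, DS], with one-sided versions in [II]. Condition (R3) is analogous to cyclicity in max-plus algebra [BCOQ].

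## 2. Preliminaries

Subtract $a$ from all $H_\gamma$ and all $c_x$. This replaces $h_t$ by $h_t+at$, so **from now on $a=0$**. Then $a_\gamma\le c\le0$ and $c_x\le0$. We write $\ell=\ell_0$, often omit the index $\gamma$, and take subsolutions at level $0$ unless stated otherwise.

By (H1)–(H4), the roots $\sigma_e^\pm(s)$ are continuous in $(s,e)$, and $H(s,\cdot)<e$ strictly between them. The map $e\mapsto\sigma_e^+(s)$ inverts the increasing branch of a convex function, so it is concave and strictly increasing.

Let $\xi:[0,t]\to\Gamma$ go from $z$ to $x$. Every subsolution $f$ satisfies
$$f(x)-f(z)\le\ell(\xi)\le I(\xi).\tag{4}$$
Next, let $W$ be continuous on $\Gamma\times[0,\infty)$ and $C^1$ in $(s,t)$ on each closed arc. Suppose that, at the points visited by $\xi$,
$$W_t+H_\gamma(s,W_s)\le0\ \text{ inside arcs},\qquad W_t+c_y\le0\ \text{ at vertices }y.\tag{5}$$
Then
$$W(x,t)-W(z,0)\le I(\xi).\tag{6}$$

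Both (4) and (6) follow by differentiating along $\xi$. Inside arcs, use $\sigma_0^-\le f_\gamma'\le\sigma_0^+$ and Fenchel's inequality $p\dot\eta\le L(\eta,\dot\eta)+H(\eta,p)$. At vertices, use the fact that an absolutely continuous function has zero derivative a.e. on each of its level sets.

Subsolutions exist, so (4) shows that closed curves have nonnegative length. Hence $S$ is finite and vanishes on the diagonal. It satisfies the triangle inequality and is Lipschitz for the geodesic distance.

A *path* is a finite concatenation of subarcs.

**Lemma 1.**

(i) *$S(z,x)$ is the length of an injective path, which is trivial if $z=x$.*

(ii) *Each class that is not a single vertex is traced by one null cycle containing all its critical arcs. For any choice of one point $y_K$ in each class $K$,*
$$h(z,x)=\min_K\,[S(z,y_K)+S(y_K,x)].$$

*Proof.* (i) Let $m(x)$ be the least length of the finitely many injective paths from $z$ to $x$. Erasing closed subpaths does not increase length, so $m(x)$ is the least length of all paths from $z$ to $x$. Therefore $m(\gamma(s'))-m(\gamma(s))\le\int_s^{s'}\sigma_0^+$ for $s<s'$. Applied to $\gamma$ and $\tilde\gamma$, this says that $m$ is a subsolution. Now (4) gives $m(x)\le S(z,x)$, and the reverse inequality is clear.

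(ii) Two null cycles with a common vertex splice into one null cycle. This gives the first claim, by connectedness. Thus $S(y,y_K)+S(y_K,y)=0$ for $y\in K$, and the formula follows from the triangle inequality. ∎

**Lemma 2.** *There are $\delta>0$ and a subsolution $\psi$, of class $C^1$ on each closed arc, such that:*

- *$\psi_\gamma'=\sigma_0^+$ on critical arcs;*
- *$H_\gamma(s,\psi_\gamma')\le-\delta$ on arcs not contained in $A$;*
- *$c_x\le-\delta$ at vertices outside $A$.*

*Proof.* At the vertices put $\psi(x)=|V|^{-1}\sum_{y\in V}S(y,x)$.

If $\gamma$ goes from $x$ to $x'$, then $S(y,x')-S(y,x)\le\ell(\gamma)$ for all $y$. Equality for $y=x'$ would make $\gamma$ critical, by Lemma 1(i). Hence $\psi(x')-\psi(x)\le\ell(\gamma)$, strictly if $\gamma$ is not critical. For critical arcs equality holds, as one sees by summing over a null cycle.

Applying this to $\gamma$ and $\tilde\gamma$ gives
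$$\int_0^1\sigma_0^-\le\psi(x')-\psi(x)\le\int_0^1\sigma_0^+.$$
So $\psi$ extends to the arc with $\psi_\gamma'=\alpha\sigma_0^++(1-\alpha)\sigma_0^-$ for a constant $\alpha\in[0,1]$. This defines a subsolution, and $\psi_\gamma'=\sigma_0^+$ on critical arcs.

Suppose that neither $\gamma$ nor $\tilde\gamma$ is critical. Then $0<\alpha<1$. Also $a_\gamma<0$, since otherwise (H5) gives $\sigma_0^-\equiv\sigma_0^+$ and the cycle $\gamma\tilde\gamma$ is null. Hence $\sigma_0^-<\psi_\gamma'<\sigma_0^+$ on $[0,1]$, and the continuous function $H_\gamma(s,\psi_\gamma'(s))$ is negative there. Finally, $c_x<0$ outside $A$. There are finitely many arcs and vertices, so $\delta$ exists. ∎

The set $A$ is nonempty. Otherwise all $c_x$ would be negative, so $c=0$, while $\psi$ would be a subsolution at level $-\delta$.

**Agreement with the definitions of [P].** If $c<0$, every cycle has $\ell_0>\ell_c\ge0$, so there are no critical arcs.

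If $c=0$, the Aubry set of [P] is the union of the closed curves of zero length and a.e. nonzero velocity. Two points are in the same static class if they lie on one such curve. Along such a curve $\xi$, the derivative of $\psi\circ\xi$ must equal the length integrand a.e. This is impossible inside an arc where $\sigma_0^-<\psi_\gamma'<\sigma_0^+$. So $\xi$ lies in the union of the critical arcs. By Lemma 1(ii), the Aubry set is this union and the static classes are its components. The extended Aubry set of [P] adds the remaining vertices with $c_x=0$, as singleton classes.

## 3. The lower bound

Consider a curve from $z$ to $x$ of duration $t$. If it meets $A$, its action is at least $h(z,x)$, by (4). If it avoids $A$, then (6) with $W=\psi+\delta t$ shows that its action is at least $\delta t-\operatorname{osc}\psi$. Therefore
$$h_t\ge h\qquad\text{for }t\ge T_0:=1+(\max h+\operatorname{osc}\psi)/\delta.\tag{7}$$

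## 4. The upper bound

### Travelling at a given energy

Let $e>a_\gamma$. By concavity, $\theta_e(s)$ lies between two difference quotients of $e\mapsto\sigma^+_e(s)$, which are positive and continuous in $s$. So the measurable function $\theta_e$ lies between two positive constants. It is nonincreasing in $e$, and superlinearity gives $\theta_e\to0$ as $e\to\infty$.

The number $1/\theta_e(s)$ is the right derivative of $H(s,\cdot)$ at $\sigma_e^+(s)$. Hence $L(s,1/\theta_e)=\sigma_e^+/\theta_e-e$.

To *travel at energy $e$* means to move forward along an arc according to $dt=\theta_e(s)\,ds$. This defines a Lipschitz curve, with
$$\text{duration}=\int\theta_e\,ds,\qquad\text{action}=\int(\sigma_e^+-e\theta_e)\,ds.\tag{8}$$

The next lemma is the core of the proof. It rests on the fact that switching from energy $0$ to energy $e$ changes the arrival time at a cost of at most $|e|$ per unit of time gained or lost.

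**Lemma 3.** *Every class $K$ contains a vertex $y$ with $\liminf_{t\to\infty}h_t(y,y)\le0$. If $K$ is not resonant, then also $\limsup_{t\to\infty}h_t(y,y)\le0$.*

*Proof.* If $K$ has a vertex with $c_y=0$, staying there gives $h_t(y,y)\le0$ for all $t$.

Otherwise (R1) holds. Take any vertex $y\in K$. Let $C$ be the cycle of Lemma 1(ii), started at $y$, and let $\tau$ be its period. The set $P$ of periods of null cycles through $y$ contains $\tau$ and is closed under addition. Travelling at energy $0$ gives $h_q(y,y)\le0$ for $q\in P$. This proves the first claim.

Call $e$ *effective* if a lap of $C$ at energy $e$ takes a time $\tau_e\ne\tau$. Then $\tau-\tau_e$ has the sign of $e$. Fix an effective $e$, and choose $n$ with $n|\tau-\tau_e|\ge\tau$.

Run $n$ laps of $C$, at energy $e$ up to some switching point and at energy $0$ afterwards. The duration is $n\tau-b$, where
$$b=\int_{\text{before the switch}}(\theta_0-\theta_e)\,ds.$$
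Concavity gives $\sigma_e^+\le\sigma_0^++e\theta_0$. So, by (8), the action is at most $n\ell(C)+eb=eb$. As the switching point moves, $b$ takes every value between $0$ and $n(\tau-\tau_e)$. Appending a null cycle at energy $0$, we obtain
$$h_{n\tau+q-b}(y,y)\le|e|\,|b|\qquad\text{whenever }q\in P,\ |b|\le\tau,\ eb\ge0.\tag{9}$$

Call $g\in(0,\tau]$ a *gap bound* if $P$ meets $[r,r+g]$ for all large $r$. In that case every large $t$ can be written as $n\tau+q-b$ with $q\in P$, $|b|\le g$ and $eb\ge0$. Hence
$$\limsup_{t\to\infty}h_t(y,y)\le|e|\,g\qquad\text{for every effective }e\text{ and every gap bound }g.\tag{10}$$
All large $e$ are effective, and $\tau$ is a gap bound. So it suffices to make one of the two factors arbitrarily small.

*Suppose (R2) fails.* Then for every small $\varepsilon>0$, one of $\pm\varepsilon$ is effective. Otherwise monotonicity would give $\theta_{-\varepsilon}=\theta_\varepsilon$ a.e. on $C$. Then $\sigma_e^+(s)$ would be affine in $e\in[-\varepsilon,\varepsilon]$ for a.e. $s$, and for all $s$ by continuity, which is (R2).

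*Suppose (R3) fails.* The group $P-P$ contains the period of every null cycle in $K$, because that cycle can be spliced into $C$. So this group is not of the form $d\mathbb Z$, and it is dense in $\mathbb R$. Given $g\in(0,\tau]$, pick $q,q'\in P$ with $0<q'-q<g$. The numbers $mq+k(q'-q)$, for $m\ge1$ and $0\le k\le m$, belong to $P$. For large $m$ they run from $mq$ past $(m+1)q$ in steps smaller than $g$. Thus $g$ is a gap bound. ∎

### Proof of (b), (c) and sufficiency in (a)

Let $y_K$ be the vertices chosen in Lemma 3. For $e\ge0$ with $e>a_0$, put
$$D_e=\sum_\gamma\int_0^1\theta_{\gamma,e}\,ds,\qquad\omega_e=\sum_\gamma\int_0^1(\sigma^+_{\gamma,e}-\sigma^+_{\gamma,0})\,ds.$$
Every $e>0$ is allowed, and $\omega_e\to0$ as $e\downarrow0$. By (8), an injective path travelled at energy $e$ takes time at most $D_e$, and its action exceeds its length by at most $\omega_e$.

Given $z$ and $x$, Lemma 1 provides a class $K$ and injective paths from $z$ to $y_K$ and from $y_K$ to $x$, of total length $h(z,x)$. Travel along both at energy $e$, and spend the remaining time on a closed curve at $y_K$. This gives
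$$h_t(z,x)\le h(z,x)+2\omega_e+h_{t-r}(y_K,y_K)\qquad\text{for }t>2D_e,\tag{11}$$
where $r\in[0,2D_e]$ does not depend on $t$.

**(a), sufficiency.** Suppose no class is resonant. In (11), let $t\to\infty$ and then $e\downarrow0$. Lemma 3 and (7) give $h_t\to h$ uniformly. By (1) and (2),
$$\|v(\cdot,t)-u\|_\infty\le\|h_t-h\|_\infty\longrightarrow0.$$

**(b).** Here $e=0$ is allowed in (11), and $h_t(y_K,y_K)\le0$ for all $t$. With (7), this gives $h_t=h$ for $t>\max\{T_0,2D_0\}$.

**(c).** By (7), $v(\cdot,t)\ge u$ for $t\ge T_0$. By (11) and Lemma 3, $\liminf_t h_t(z,x)\le h(z,x)$. Taking $z$ optimal in (2) gives $\liminf_t v(x,t)=u(x)$.

If $\phi$ is a subsolution, applying (4) to an initial piece of each curve shows that $v(x,\cdot)$ is nondecreasing. Then $v(x,t)\le u(x)$ for all $t$, so equality holds for $t\ge T_0$. ∎

In (b), the hypothesis $a>a_0$ serves only to traverse each arc in finite time with action equal to length. The same proof therefore gives [P, Theorem 5.9], where this property is assumed directly.

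## 5. Resonance prevents convergence

Let $K$ be resonant. On its critical arcs, (R2) gives $\sigma_e^+=\sigma_0^++e\theta_0$ for $|e|\le\varepsilon$. In particular $\theta_0$ is continuous there.

By Lemma 2, every cycle made of critical arcs is null. No arc of $K$ is critical together with its reverse, because $a_\gamma<0$ gives $\ell(\gamma)+\ell(\tilde\gamma)>0$.

Fix a vertex $y\in K$. For $x\in K$, let $\vartheta(x)\in\mathbb R/d\mathbb Z$ be the time needed to travel from $y$ to $x$ along critical arcs at energy $0$. Any two routes can be closed up by the same return route, so $\vartheta$ is well defined by (R3). It is continuous, and $\vartheta_\gamma'=\theta_0$ on critical arcs.

Define
$$G(x,t)=1-\cos\frac{2\pi(\vartheta(x)-t)}d\qquad\text{for }x\in K.$$
Set $G=0$ at the vertices outside $K$, and extend $G$ affinely in $s$ to the arcs not contained in $K$. The derivatives of $G$ are bounded. For small $\kappa>0$, the function $W=\psi+\kappa G$ satisfies (5) everywhere:

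- On a critical arc of $K$ we have $W_s=\sigma_0^++e\theta_0$, where $e=-W_t\in[-\varepsilon,\varepsilon]$. So $H(s,W_s)=-W_t$.
- On the arcs that touch $K$ but are not contained in it, and at the vertices of $K$, the function $\psi$ satisfies (5) with a uniform margin. This follows from Lemma 2 and (R1), and the inequality survives for small $\kappa$.
- Everywhere else $W=\psi$.

Take $\phi=W(\cdot,0)$. By (6), $v\ge W$, and therefore
$$v(y,t)\ge\phi(y)+2\kappa\qquad\text{for }t\in\tfrac d2+d\,\mathbb N.$$
On the other hand, $v(y,q)\le\phi(y)$ whenever $q$ is the period of a null cycle through $y$, and these periods are unbounded. So $v(y,t)$ has no limit. This completes the proof of the theorem. ∎

## 6. Removing (H5)

Part (a) also holds without (H5). Let $R$ be the set of points $\gamma(s)$ with $\min_pH_\gamma(s,p)=0$. Take the minimum in the definition of $h$ over $A\cup R$, and keep the same classes.

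Staying at a point of $R$ costs nothing. So the upper bound is unchanged, with the points of $R$ allowed alongside the $y_K$.

On arcs not contained in $A$, the construction of Lemma 2 now gives $H(s,\psi_\gamma')<0$ except at points of $R$. Fix $\rho>0$. A curve that avoids $A$ and stays at geodesic distance at least $\rho$ from $R$ has action at least $\delta_\rho t-\operatorname{osc}\psi$, for some $\delta_\rho>0$. Any other curve from $z$ to $x$ has action at least $h(z,x)-O(\rho)$, since $S$ is Lipschitz. Hence $h_t\ge h-o(1)$ uniformly, and this replaces (7).

Section 5 is unchanged, because (R1) gives $a_\gamma<0$ on every arc touching $K$.

## References

[BCOQ] F. Baccelli, G. Cohen, G. J. Olsder, J.-P. Quadrat, *Synchronization and Linearity*, Wiley, 1992.

[BS] G. Barles, P. E. Souganidis, On the large time behavior of solutions of Hamilton–Jacobi equations, *SIAM J. Math. Anal.* 31 (2000), 925–939.

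[CP] V. Coscetti, M. Pozza, Numerical approximation of the critical value of eikonal Hamilton–Jacobi equations on networks, arXiv:2502.20993.

[DS] A. Davini, A. Siconolfi, A generalized dynamical approach to the large time behavior of solutions of Hamilton–Jacobi equations, *SIAM J. Math. Anal.* 38 (2006), 478–502.

[F] A. Fathi, Sur la convergence du semi-groupe de Lax–Oleinik, *C. R. Acad. Sci. Paris Sér. I* 327 (1998), 267–270.

[FS] A. Fathi, A. Siconolfi, PDE aspects of Aubry–Mather theory for quasiconvex Hamiltonians, *Calc. Var. Partial Differential Equations* 22 (2005), 185–228.

[II] N. Ichihara, H. Ishii, Long-time behavior of solutions of Hamilton–Jacobi equations with convex and coercive Hamiltonians, *Arch. Ration. Mech. Anal.* 194 (2009), 383–419.

[IS] R. Iturriaga, H. Sánchez Morgado, The Lax–Oleinik semigroup on graphs, *Netw. Heterog. Media* 12 (2017); arXiv:1601.03577.

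[NR] G. Namah, J.-M. Roquejoffre, Remarks on the long time behaviour of the solutions of Hamilton–Jacobi equations, *Comm. Partial Differential Equations* 24 (1999), 883–893.

[P] M. Pozza, Large time behavior of solutions to Hamilton–Jacobi equations on networks, arXiv:2303.03872. Hypotheses and numbering refer to the arXiv text.

[PS] M. Pozza, A. Siconolfi, Lax–Oleinik formula on networks, *SIAM J. Math. Anal.* 55 (2023); arXiv:2109.13587.

[R] J.-M. Roquejoffre, Convergence to steady states or periodic solutions in a class of Hamilton–Jacobi equations, *J. Math. Pures Appl.* 80 (2001), 85–104.

[SS] A. Siconolfi, A. Sorrentino, Global results for eikonal Hamilton–Jacobi equations on networks, *Anal. PDE* 11 (2018), 171–211.
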